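\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{On the existence of supersingular masas in free group factors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how few automorphisms can preserve a maximal abelian subalgebra (masa)
of a II$_1$ factor. Let $M=Q*L(\F_\infty)$, where $Q$ is any tracial von Neumann
algebra with separable predual. We prove that $M$ contains continuum many
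pairwise non-conjugate masas $A$ such that every automorphism of $M$ preserving
$A$ is implemented by a unitary of $A$. This solves Popa's problem on
supersingular masas for the free group factors, and for all free products of
two separable II$_1$ factors.
\end{abstract}

Following Dixmier \cite{Di}, a masa $A$ of a II$_1$ factor $M$ is called
\emph{singular} if the only unitaries of $M$ normalizing $A$ are those of $A$.
S.~Popa proved in 1983 that every separable II$_1$ factor has a singular masa
\cite{P1}. In the same paper he considered a stronger property, in which outer
automorphisms are excluded as well: $A$ is \emph{supersingular} (originally,
\emph{ultrasingular}) if every $\theta\in\Aut(M)$ with $\theta(A)=A$ is of the
form $\Ad u$ with $u\in A$. He showed that such masas exist when the outer
automorphism group of $M$ is countable, for instance when $M$ has property (T),
and later that they exist in the hyperfinite factor \cite{P3}. Whether every
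separable II$_1$ factor has one is stated as an open problem in \cite{P4}.

The free group factors lie outside these results. Their outer automorphism
groups are uncountable, and their classical masas are preserved by many outer
automorphisms (Example \ref{ex}). In this article we solve the problem for
them, and more generally for every factor of the form $Q*L(\F_\infty)$
(Theorem \ref{main} and Corollary \ref{cor}). We do not solve it for arbitrary
II$_1$ factors.

The main step is to construct a masa of $L(\F_\infty)$ which cannot be held
fixed while the rest of the algebra is deformed continuously. For this we
approximate many elements by words in a few unitaries (Section 2), amplify
small movements of these unitaries (Section 3), and record the outcome in a
single projection (Section 4). Automorphisms fixing the projection then avoid
a certain range of displacements, which a continuous path cannot cross; this
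way of arguing is familiar from the overlap gap property in random
optimization \cite{G}. In Section 5 we glue countably many of these masas
together.

\section{Basic notions about free products.}

Our von Neumann algebras have separable predual and carry a faithful normal
tracial state $\tau$, which automorphisms are required to preserve. We write
$\|\cdot\|_p$ for the norm of $L^p(M)$, $E_N$ for the conditional expectation
onto $N$, and $\lambda$ for the left regular representation of a group. The
group $\Aut(M)$ has the topology of pointwise $\|\cdot\|_2$-convergence. The
letter $C$ denotes an absolute constant, which may change from line to line.

A subalgebra $N$ is a \emph{free factor} of $M$ if $M=N*N_1$ for some
subalgebra $N_1$, called a complement; $N_1=\C$ is allowed. A family of
unitaries is \emph{primitive} if it consists of free Haar unitaries which
generate a free factor. If its members are multiplied on the left by unitaries
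of the complement, the new family is primitive with the same complement. We
shall use four known facts.

\medskip\noindent
(A) \emph{Let $N$ be a free factor of $M$ and $B\subset N$ a diffuse
subalgebra. Then $B'\cap M\subset N$, and every unitary $u\in M$ with
$uBu^*\subset N$ belongs to $N$} (\cite{P2}, see also \cite[Theorem 1.1]{IPP}).

\medskip\noindent
(B) \emph{Let $F$ be the group generated by a primitive family of $M$. If
$E\subset F$ is finite and $x\in L^2(M)$ has trace zero, then}
\begin{equation}\label{temp}
\Big\|\sum_{g\in E}gxg^*\Big\|_2\le\Big\|\sum_{g\in E}\lambda(g)\Big\|\,\|x\|_2 .
\end{equation}
\emph{If $(u_1,u_2)$ is primitive, then for all $x\in M$,}
\begin{equation}\label{gap}
\|x-\tau(x)\|_2\le C\max_{i=1,2}\|u_ix-xu_i\|_2 .
\end{equation}
Indeed, conjugation by $F$ on $L^2(M)\ominus\C$ is a direct sum of
representations $\ell^2(F/H)$ with $H$ cyclic or trivial. So it is weakly
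contained in $\lambda$, and $\F_2$ is not amenable.

\medskip\noindent
(C) \emph{In $M_1*\dots*M_r$, let $L_k$ and $R_k$ be the orthogonal projections
onto the closed spans of the reduced words which begin, respectively end, with
a letter from $M_k$. Then $L_k$ and $R_k$ are bounded on $L^4$ by an absolute
constant} (Mei and Ricard \cite[Theorem 3.5]{MR}).

\medskip\noindent
(D) \emph{Let $N\cong L(\F_\infty)$ and let $D\subset N$ be a unital matrix
subalgebra. Then $D'\cap N\cong L(\F_\infty)$} (Voiculescu \cite{V}). \emph{If
$M=N*N_1$, then $D'\cap N$ is a free factor of $D'\cap M$.} The second
statement holds because $N$ and $D\vee N_1$ are free with amalgamation over
$D$.

\medskip
The \emph{displacement} of $x\in M$ under $\beta\in\Aut(M)$ is
$d_\beta(x)=\|\beta(x)-x\|_2$. It is subadditive on products of contractions.
For a finite family $U$, counted with repetitions, $d_\beta(U)$ is the maximum
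and $\sigma_\beta(U)$ the quadratic mean of the displacements of its members.

If $U=(u_1,\dots,u_n)$ consists of unitaries, form the list of length $4n$ made
of the $u_i$, the $u_i^*$ and $2n$ copies of $1$, and let $U^{[r]}$ be the
family of all $(4n)^r$ products of $r$ terms of this list. The next lemma is a
form of the diffusive lower bound for random walks (compare \cite{LP}).

\begin{lem}\label{walk}
Let $\sigma=\sigma_\beta(U^{[r]})$. There is a contraction $\xi\in M$ such that
$\|\xi-1\|_2\le\sigma$ and $\|\beta(u_i)\xi-\xi u_i\|_2\le\sigma\sqrt{2n/r}$
for all $i$.
\end{lem}

\begin{proof}
The formula $\pi(u)x=\beta(u)xu^*$ defines a unitary representation on
$L^2(M)$. Let $\Pi$ be the average of $\pi$ over the list. Then $0\le\Pi\le1$
and
$$1-\Pi=\frac1{4n}\sum_i(1-\pi(u_i))^*(1-\pi(u_i)),\qquad
\sigma^2=2\langle(1-\Pi^r)1,1\rangle .$$
Take $\xi=\Pi^r1$, and use that both $(1-s^r)^2$ and $r(1-s)s^{2r}$ are at most
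$1-s^r$ for $s\in[0,1]$.
\end{proof}

\section{Approximating many unitaries by words in a few.}

The following lemma is the perturbation step in OpenAI's proof that the free
group factors are isomorphic \cite[Sections 3 and 4]{O}, and the flow used in
it comes from there. Since we need a bound on the length of the word, we give a
proof, with Haagerup's inequality in place of a limiting spectral distribution.

\begin{lem}\label{flow}
For every small enough $\eps>0$ there is a word $w\in\F_{38}$ of length at most
$\eps^{-5}$ with the following property. If $v_1,\dots,v_{38},y$ are free Haar
unitaries, then $W^*(v,y)$ contains free Haar unitaries
$\tilde v_1,\dots,\tilde v_{38}$ such that $\|\tilde v_a-v_a\|_2\le\eps$ for
all $a$ and $\|w(\tilde v)-y\|_2\le\eps$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_{38}$ be the generators of $F=\F_{38}$ and $L$ the least
multiple of $36$ above $40/\eps^2$. Put $c_j=s_{37}^js_{38}s_{37}^{-j}$ and
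$$w=c_1s_{a(1)}c_2s_{a(2)}\cdots c_Ls_{a(L)},$$
where $a(j)\in\{1,\dots,36\}$ is congruent to $j$ modulo $36$. The length of
$w$ is at most $L^2+3L\le\eps^{-5}$. Let $g_j$ be the part of $w$ ending with
$c_j$. As the $c_j$ and $s_1,\dots,s_{36}$ form a free family, so do
$g_1,\dots,g_L$.

Put $J_a=\sum_{a(j)=a}\lambda(g_j)$ and $T=\sum_aJ_aJ_a^*$. Then $T-L$ is a sum
of at most $L^2/36$ distinct words of length two in the $g_j$, so
$\|T-L\|\le3\cdot L/6$ by Haagerup's inequality \cite{H}. The real vectors
$h_a=J_a^*T^{-1}\delta_e$ therefore satisfy $\sum_aJ_ah_a=\delta_e$ and
$\sum_a\|h_a\|^2\le2/L$. Define a cocycle
$\varphi(gg')=\varphi(g)+\lambda(g)\varphi(g')$ by
$\varphi(s_{37})=\varphi(s_{38})=0$, taking for the other $\varphi(s_a)$ good
finitely supported real approximations of the $h_a$. Since
$\varphi(w)=\sum_aJ_a\varphi(s_a)$, we can arrange that
\begin{equation}\label{coc}
\|\varphi(s_a)\|\le2/\sqrt L,\qquad\|\varphi(w)-\delta_e\|\le2/\sqrt L .
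\end{equation}

The Haar unitary $yw(v)^*$ is free from $v$. Write it as $e^{\ii S}$, with $S$
a self-adjoint function of it, $\|S\|\le\pi$ and $\tau(S)=0$. Let $\mathcal A$
be the universal $*$-algebra generated by $F$ and a self-adjoint symbol $S$,
with the trace given by evaluation at $(v,S)$. The elements $S_g=gSg^{-1}$ are
free, so $S[f]=\sum_gf(g)S_g$ satisfies $\|S[f]\|_2\le\pi\|f\|$. Define a
$*$-derivation of $\mathcal A$ by $\partial S=0$ and
$\partial g=\ii S[\varphi(g)]g$.

We claim that $\tau\circ\partial=0$. The algebra is spanned by the $Xg$, with
$X$ a polynomial in the conjugates of $S$ and $g\in F$. If $g\ne e$, then
$\partial(Xg)$ is again of this form, with the same $g$, and has trace zero.
Next, $\partial S_g=\ii[S[\varphi(g)],S_g]$. So $\partial X$ is a linear
combination of derivatives at $t=0$ of substitutions
$S_g\mapsto e^{\ii tS_{g'}}S_ge^{-\ii tS_{g'}}$, performed on one variable,
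with $g'\ne g$. These preserve the joint distribution of a free family, and the
claim follows.

The polynomial equation $\frac d{dt}v_a(t)=(\partial s_a)(v(t),S)$, $v(0)=v$,
preserves unitarity, so it has a global real-analytic solution in $W^*(v,y)$.
For $X\in\mathcal A$, the derivatives at $0$ of $\tau(X(v(t),S))$ are the
numbers $\tau(\partial^kX)=0$. Hence the distribution of $(v(t),S)$ is
constant. By (\ref{coc}), the derivatives of $v_a(t)$ and of
$e^{-\ii tS}w(v(t))$ have $\|\cdot\|_2$-norm at most $2\pi/\sqrt L\le\eps$. So
$\tilde v=v(1)$ is as required.
\end{proof}

\begin{lem}\label{few}
Let $y_1,\dots,y_p$ be unitaries of $Q$ and let $\eps>0$ be smaller than a
suitable absolute constant. Then $Q*L(\F_{p+76})$ contains a family $V$ of $76$
unitaries such that each $y_i$ is within $4\eps$, in $\|\cdot\|_2$, of a word
in $V$ of length at most $2\eps^{-7^p}$.
\end{lem}

\begin{proof}
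First let $z_1,\dots,z_p$ be free Haar unitaries, free from a $38$-tuple $v^0$
of free Haar unitaries. Put $\eps_i=\eps^{7^{i-1}}$. Applying Lemma \ref{flow}
to $(v^{i-1},z_i)$ with precision $\eps_i$, we obtain successively words $w_i$
and tuples $v^i$ in $W^*(v^0,z_1,\dots,z_i)$. Then
$$\|w_i(v^p)-z_i\|_2\le\eps_i+\eps_i^{-5}\sum_{j>i}\eps_j\le2\eps .$$
Now let $u_1,\dots,u_p$ be $p$ of the generators of $\F_{p+76}$. Apply the
above to each of the families $(y_iu_i)$ and $(u_i)$, using $38$ of the other
generators each time, and write $y_i=(y_iu_i)u_i^{-1}$.
\end{proof}

\section{Amplifying the displacement of an automorphism.}

Our aim in this section is to multiply a small displacement by a very large
factor, using only a fixed number of unitaries. We begin with a norm estimate.

\begin{lem}\label{prefix}
Let $W$ be a word in positive powers of free generators, in which no subword of
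length $m$ occurs at two different places. If $E$ is a set of prefixes of $W$
whose lengths differ pairwise by at least $2m$, then
$\|\sum_{g\in E}\lambda(g)\|\le3\sqrt{|E|}$.
\end{lem}

\begin{proof}
Let $p_g$ be the projection onto the span of the reduced words beginning with
the inverse of the last $m$ letters of $g$, and $q_g$ the projection onto the
span of those beginning with the $m$ letters which follow $g$ in $W$. When
there are fewer than $m$ such letters, the projection is taken to be $0$. All
these projections are mutually orthogonal, so $\sum\lambda(g)p_g$ and
$\sum\lambda(g)q_g$ have norm at most $\sqrt{|E|}$. If a reduced word $x$ is of
neither kind, the longest common prefix of $gx$ and $W$ has length strictly
between $|g|-m$ and $|g|+m$. So the contractions $\lambda(g)(1-p_g-q_g)$,
$g\in E$, have orthogonal ranges.
\end{proof}

From now on $K=10^4$.

\begin{prop}\label{amp}
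Let $\Lambda$ be larger than a suitable absolute constant, and let
$t_0,t,t'>0$ satisfy
$$\Lambda t_0\le t\le t'\le1/\Lambda,\qquad t'\le t\exp(\Lambda^{1/10}).$$
Let $G=(a_k,b_k,s_k)_{k\le K}$ be a primitive family of $M$ with complement
$M_0$, and let $h\in M_0$ be a self-adjoint contraction. Then there are
unitaries $f_1,\dots,f_K\in W^*(G,h)$, given by formulas depending only on
$\Lambda,t,t'$, such that for every $\beta\in\Aut(M)$,
$$d_\beta(G)\le t_0,\quad d_\beta(h)\le t,\quad\max_kd_\beta(f_k)\le t'
\quad\Longrightarrow\quad d_\beta(h)\le t/100 .$$
\end{prop}

\begin{proof}
Put $\delta=\Lambda^{-1/2}$, $L=\lceil(200t'/\delta t)^2\rceil$ and
$\ell=\lceil\log_2L\rceil$. Then $\ell\le C\Lambda^{1/10}$, so that
$\ell^4\delta$ is as small as we please. Let $z_k=e^{\ii\delta h}s_k$ and
$M_k=W^*(a_k,b_k,z_k)$. The family $(a_k,b_k,z_k)_k$ is primitive, and
$M=M_0*M_1*\dots*M_K$. Choose distinct positive words $c_1,\dots,c_L$ of length
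$\ell$ in two letters, and put
$$f_k=c_1(a_k,b_k)\,z_k\,c_2(a_k,b_k)\,z_k\cdots c_L(a_k,b_k)\,z_k .$$

Suppose that $d_\beta(G)\le t_0$ and $t/100<d_\beta(h)\le t$. We shall find $k$
with $d_\beta(f_k)>t'$. Set
$$y=\delta(\beta(h)-h),\qquad\rho=\|y\|_2,\qquad c=\sqrt L\,\rho .$$
Then $y=y^*$, $\tau(y)=0$, $\|y\|\le2\delta$, and
$$t_0\le100\,\delta\rho,\qquad2t'<c\le400/\Lambda\le\delta .$$
Since $\sum_k(\|L_ky\|_2^2+\|R_ky\|_2^2)\le2\rho^2$, we can fix $k\ge1$ such
that the self-adjoint element $y_0=(1-L_k)(1-R_k)y$ satisfies
\begin{equation}\label{good}
\|y-y_0\|_2\le\rho\sqrt{2/K},\qquad\|y_0\|_4^2\le C\|y\|_4^2\le C\delta\rho ;
\end{equation}
the second estimate comes from (C). We now drop the index $k$ from $a,b,z,f$.

The word $f$ has $n=L(\ell+1)$ letters. Each of its subwords of length
$2(\ell+1)$ contains a full block $c_jz$, and so occurs only once. Let
$g_j=c_1z\cdots zc_j$ be the prefix preceding the $j$-th letter $z$. Splitting
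sets of prefixes according to their length modulo $4(\ell+1)$, we get from
Lemma \ref{prefix} and (\ref{temp}), for $\tau(x)=0$ and any set $E$ of
prefixes,
\begin{equation}\label{sums}
\Big\|\sum_{j=1}^Lg_jxg_j^*\Big\|_2\le6\sqrt L\,\|x\|_2,\qquad
\Big\|\sum_{g\in E}gxg^*\Big\|_2\le6\sqrt{(\ell+1)|E|}\,\|x\|_2 .
\end{equation}

\emph{Linearization.} For a letter $x\in\{a,b,z\}$, let $u_x$ be a multiple of
$\beta(x)x^*$ by a scalar of modulus one such that $\tau(u_x)\ge0$. From
$$e^{\ii\delta\beta(h)}e^{-\ii\delta h}-1
=\ii\int_0^1e^{\ii r\delta\beta(h)}\,y\,e^{-\ii r\delta h}\,dr$$
we get $\|\beta(z)z^*-1-\ii y\|_2\le t_0+\delta\rho$. In particular
$|\tau(\beta(z)z^*)-1|\le C\delta\rho$. Consequently
\begin{equation}\label{letters}
\|u_z-1-\ii y\|_2,\ \ \|u_a-1\|_2,\ \ \|u_b-1\|_2\ \le\ C\delta\rho .
\end{equation}
Thus $\|u_x-1\|_2\le2\rho$ and $\tau(1-u_x)=\frac12\|u_x-1\|_2^2\le2\rho^2$ for
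all three letters.

If the $i$-th letter of $f$ is $x$ and is preceded by the prefix $g$, put
$U_i=gu_xg^*$; put $U_i=1$ for $i>n$. For an interval $I$ let
$$T_I=\prod_{i\in I}U_i,\qquad S_I=\sum_{i\in I}(U_i-1),\qquad Z_I=T_I-1-S_I,$$
the product being in increasing order. We omit the index when $I=[1,n]$. Up to
a scalar of modulus one, $T$ is equal to $\beta(f)f^*$, so
\begin{equation}\label{phase}
d_\beta(f)\ge\|T-\tau(T)\|_2 .
\end{equation}
By (\ref{sums}), and since $\rho\sqrt n=c\sqrt{\ell+1}\le1$, we have
$\|S_I\|_2\le R\sqrt{|I|}$ and $2|\tau(S_I)|\le R^2|I|$ with
$R=C\sqrt\ell\,\rho$. We claim that $\|Z_I\|_1\le j^2R^2|I|$ when $|I|=2^j$.
This is clear for $j=0$. If $I$ has halves $I'<I''$ of length $2^j$, then
$$Z_I=Z_{I'}+T_{I'}Z_{I''}+(T_{I'}-1)S_{I''},$$
while by induction
$$\|T_{I'}-1\|_2^2=2\operatorname{Re}\tau(1-T_{I'})\le(1+2j^2)R^22^j .$$
Hence $\|Z_I\|_1\le(2j^2+\sqrt{1+2j^2})R^22^j\le(j+1)^2R^22^{j+1}$, as claimed.
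It follows that
\begin{equation}\label{young}
\|Z\|_1\le C\ell^2R^2n\le C\ell^4c^2 .
\end{equation}

\emph{The linear term.} Let $\gamma_j=g_jy_0g_j^*$ and
$H=\sum_{j=1}^L\gamma_j$. By (\ref{good}), (\ref{sums}) and (\ref{letters}),
\begin{equation}\label{lin}
\|S-\tau(S)-\ii H\|_2\le6c\sqrt{2/K}+C\ell\delta c\le c/10 .
\end{equation}
The element $y_0$ is an $L^4$-limit of sums of reduced words which neither
begin nor end with a letter from $M_k$, and the $g_j$ are distinct nontrivial
group elements in $M_k$. So $\gamma_j$, and $\gamma_i\gamma_j$ for $i\ne j$,
lie in the closed span of the reduced words whose first and last letters are
$g_j,g_j^*$, respectively $g_i,g_j^*$. Therefore the $\gamma_j$ are orthogonal,
which gives $\|H\|_2=\sqrt L\|y_0\|_2\ge0.95c$. The products $\gamma_i\gamma_j$
with $i\ne j$ are orthogonal too, so
$$\Big\|\sum_{i\ne j}\gamma_i\gamma_j\Big\|_2^2
=\sum_{i\ne j}\tau(\gamma_i^2\gamma_j^2)\le\Big\|\sum_j\gamma_j^2\Big\|_2^2 .$$
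Applying (\ref{sums}) to $y_0^2-\tau(y_0^2)$ we obtain, for an absolute
constant $C_1$,
$$\|H\|_4^2\le2\Big\|\sum_j\gamma_j^2\Big\|_2
\le2c^2+12\sqrt L\,\|y_0\|_4^2\le C_1\delta c .$$
Let $\Phi$ be the spectral truncation of $H$ to $[-20C_1\delta,20C_1\delta]$.
Then $\|H-\Phi\|_2\le\|H\|_4^2/(20C_1\delta)\le c/20$, so that
$$\|\Phi\|_2\ge0.9c,\qquad\|\Phi\|\le C\delta,\qquad\tau(H\Phi)=\|\Phi\|_2^2 .$$
Pairing $T-\tau(T)$ with $\Phi$ and using (\ref{young}) and (\ref{lin}), we
find
$$\|T-\tau(T)\|_2\|\Phi\|_2\ge\|\Phi\|_2^2-\frac c{10}\|\Phi\|_2
-C\ell^4\delta c^2 .$$
By (\ref{phase}), $d_\beta(f)\ge0.8c-C\ell^4\delta c\ge c/2>t'$.
\end{proof}

\section{A masa contained in no proper free factor.}

Throughout this section $N=L(\F_\infty)$, with generators $x_1,x_2,\dots$. A
finite-dimensional abelian subalgebra of $N$ is called \emph{uniform} if its
minimal projections have equal traces.

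\subsection{A gap for automorphisms.}

Lemma \ref{few} costs a double exponential, whereas each use of Proposition
\ref{amp} gains almost an exponential. A fixed number of uses will therefore
outweigh the cost.

\begin{prop}\label{trap}
There is an absolute constant $c_0>0$ with the following property. Let
$B\subset N$ be uniform, $k\ge2$ and $\eps>0$. Then there are a uniform algebra
$B\subset B^+\subset N$ and a projection $p\in B^+$ such that, whenever $N$ is
a free factor of an algebra $M$, there is a continuous function
$\Psi:\Aut(M)\to[0,\infty)$ with $\Psi(\id)=0$ for which $\Psi(\beta)<1$
implies:

(1) there is a unitary $g\in M$ with $\|g\beta(x_i)g^*-x_i\|_2\le\eps$ for all
$i\le k$;

(2) if $d_\beta(ep)+d_\beta(x_1)+d_\beta(x_2)+\eps\le c_0\|e\|_2$ for some
nonzero projection $e\in B$, then $\Psi(\beta)\le1/2$.
\end{prop}

\begin{proof}
Let $q$ be an integer, large in terms of $\dim B$, $k$ and $\eps$. Put
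$\Lambda_1=q$, $\Lambda_{i+1}=\exp(\Lambda_i^{1/10})$, and
$$t_0=\Lambda_6^{-2},\qquad t_i=\Lambda_it_0\quad(1\le i\le6),\qquad
t_i=1/\Lambda_{12-i}\quad(6\le i\le11).$$
For $1\le i\le10$, the numbers $t_0$, $t=t_i$, $t'=t_{i+1}$ and
$\Lambda=\Lambda_{\min(i,11-i)}$ satisfy the assumptions of Proposition
\ref{amp}.

\emph{The families.} We shall choose a matrix algebra $D\subset N$ and work in
$P=D'\cap N$, for which (D) provides a sequence of free Haar generators. Let
$V$ be a family of $78$ unitaries, chosen below, which involves only finitely
many of these generators and includes two of them. Let $G_1$ and $G_2$ be
disjoint sets of further generators, each divided into ten batches of $3K$
elements. Put
$$U_0=V\cup G_1\cup G_2,\qquad
U_1=(V\cup G_1)^{[q^3]}\cup(V\cup G_2)^{[q^3]} .$$
For $1\le i\le10$, obtain $U_{i+1}$ from $U_i$ by replacing each $u$ with the
$2K$ unitaries which Proposition \ref{amp} associates to
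$h=\operatorname{Re}u$ and $h=\operatorname{Im}u$, with the numbers above. As
primitive family we use the $i$-th batch of $G_2$ if $u$ descends from
$(V\cup G_1)^{[q^3]}$, and the $i$-th batch of $G_1$ otherwise. Thus $h$ never
involves the batch being used. Finally let
$$W=(U_0\cup U_{11})^{[r]},\qquad r=q^3\,|U_0\cup U_{11}| .$$

The sizes of these families depend on $q$ alone. For large $q$ we have
$|U_0\cup U_{11}|\le\exp(q^4)$ and $|W|\le\exp\exp(q^5)$, while
$\Lambda_6\ge\exp\exp\exp\exp(q^7)$. So $m=2|W|\dim B$ satisfies
\begin{equation}\label{tower}
\exp\exp(m^3)\le\Lambda_6 .
\end{equation}

Now choose $D=M_{\dim B}(\C)\otimes M_{|W|}(\C)\otimes M_2(\C)$, of size $m$,
so that $B$ is the diagonal of the first factor, and write $N=D\otimes P$. Each
$x_i$, $i\le k$, is within $\eps/4$ of a contraction of $D\otimes P_0$, where
$P_0$ is generated by finitely many of the generators of $P$. Each entry of
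these contractions is the mean of two unitaries of $P_0$. Apply Lemma \ref{few}
with precision $m^{-3}$ to these $2km^2$ unitaries, using new generators of
$P$, and let $V$ consist of the $76$ resulting unitaries and two generators.
The words given by the lemma have length at most $\exp\exp(m^3)$. So if an
automorphism $\gamma$ fixes $D$ pointwise and $d_\gamma(V)\le t_0$, then by
(\ref{tower}) it displaces each entry by at most $8m^{-3}+\Lambda_6t_0\le9m^{-3}$,
and
\begin{equation}\label{control}
d_\gamma(x_i)\le\eps/2+9/m\le\eps\qquad(i\le k).
\end{equation}

Let $(e_w)_{w\in W}$ be the minimal diagonal projections of the second factor
of $D$, and put
$$p=\sum_{w\in W}1\otimes e_w\otimes\frac12
\begin{pmatrix}1&w\\w^*&1\end{pmatrix}.$$
The algebra $B^+$ generated by $B$, the $e_w$ and $p$ is uniform. If $\gamma$
fixes $D$ pointwise and $e\in B$ is a projection, then
\begin{equation}\label{read}
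d_\gamma(ep)=\tfrac12\|e\|_2\,\sigma_\gamma(W).
\end{equation}

\emph{The function $\Psi$.} Let $N$ be a free factor of $M$. By (A), $M$ is a
factor. For $\gamma\in\Aut(M)$ fixing $D$ pointwise put
$\Delta(\gamma)=\max_{0\le i\le11}d_\gamma(U_i)/t_i$. Let $\Psi(\beta)$ be the
infimum of $\Delta(\Ad g\circ\beta)$ over all unitaries $g$ for which
$\Ad g\circ\beta$ fixes $D$ pointwise. If $\beta_j\to\beta$, there are
unitaries $g_j\to1$ such that $\Ad g_j\circ\beta_j=\beta$ on $D$, and then
$\Delta(\Ad gg_j\circ\beta_j)\to\Delta(\Ad g\circ\beta)$ uniformly in $g$. So
$\Psi$ is continuous.

Suppose that $\Psi(\beta)<1$, and choose $\gamma=\Ad g\circ\beta$ with
$\Delta(\gamma)<1$. Then (1) is (\ref{control}). Moreover, by (\ref{gap}),
$$\|g-\tau(g)\|_2\le C(\eps+d_\beta(x_1)+d_\beta(x_2)),$$
and $d_\gamma(ep)\le d_\beta(ep)+2\|g-\tau(g)\|_2$. If $c_0$ is small enough,
the assumption of (2) and (\ref{read}) thus give $\sigma_\gamma(W)\le1/2$.

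\emph{Improving the estimates.} We regard $\gamma$ as an automorphism of
$D'\cap M$, in which the generators of $P$ are primitive by (D). Proposition
\ref{amp} gives at once
\begin{equation}\label{middle}
d_\gamma(U_i)\le t_i/50
\end{equation}
for $1\le i\le10$. For $i=11$, Lemma \ref{walk} applied to $W$ gives a
contraction $\xi$ with $|\tau(\xi)|\ge1/2$ and
$\|\gamma(u)\xi-\xi u\|_2\le q^{-3/2}$ for $u\in U_0\cup U_{11}$. As
$d_\gamma(V)\le t_0\le q^{-3/2}$, (\ref{gap}) shows that
$\|\xi-\tau(\xi)\|_2\le Cq^{-3/2}$. Hence $d_\gamma(U_{11})\le Cq^{-3/2}$.
Since $t_{11}=1/q$, (\ref{middle}) holds for $i=11$ too.

It remains to deal with $U_0$. Put $\kappa=q^{-3/2}t_1=q^{-1/2}t_0$. For
$j=1,2$, Lemma \ref{walk} and (\ref{middle}) give a contraction
$\xi_j\in D'\cap M$ with
$$\|\xi_j-1\|_2\le t_1/50,\qquad
\|\gamma(u)\xi_j-\xi_ju\|_2\le C\kappa\quad(u\in V\cup G_j).$$
Then $\xi_j^*\xi_j$ commutes with $V$ up to $C\kappa$. By (\ref{gap}) it is
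within $C\kappa$ of $\|\xi_j\|_2^2\ge1/4$, and so $|\xi_j|$ is within $C\kappa$
of $\|\xi_j\|_2$. Writing $\xi_j=v_j|\xi_j|$ with $v_j$ unitary in $D'\cap M$,
we obtain
$$\|v_j-1\|_2\le t_1/20,\qquad
\|\gamma(u)v_j-v_ju\|_2\le C\kappa\quad(u\in V\cup G_j).$$
In particular $v_1^*v_2$ commutes with $V$ up to $C\kappa$, so $v_2$ is within
$C\kappa$ of a multiple of $v_1$. Therefore $\gamma'=\Ad v_1^*\circ\gamma$
satisfies $d_{\gamma'}(U_0)\le C\kappa\le t_0/2$. For $i\ge1$ we have
$d_{\gamma'}(U_i)\le t_i/50+t_1/10\le t_i/2$. Thus
$\Psi(\beta)\le\Delta(\gamma')\le1/2$.
\end{proof}

\subsection{Construction of the masa.}

To make the masa singular we use an inductive step of the kind introduced in
\cite{P1}, which is particularly simple in $L(\F_\infty)$.

\begin{lem}\label{sing}
Let $B\subset N$ be uniform, $X\subset N$ a finite set of contractions and
$\eps>0$. There are a uniform algebra $\tilde B\supset B$ and a unitary
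$a\in\tilde B$ such that for all $x\in X$,
$$\|E_{\tilde B'\cap N}(x)-E_B(x)\|_2\le\eps,\qquad
\|E_{\tilde B'\cap N}(xax^*)\|_2\le\|E_{B'\cap N}(x)\|_2+\eps .$$
\end{lem}

\begin{proof}
Write $N=D\otimes P$, with $B$ the diagonal of $D$. We may assume that the
entries $x_{il}$ of the elements of $X$ involve only finitely many generators
of $P$. For each diagonal position $i$ take a new generator and, in the algebra
it generates, a unitary $a_i$ which is uniformly distributed on the $j$-th
roots of unity, $j\ge2$. Let $a$ be the diagonal matrix $(a_i)$, and
$\tilde B=W^*(B,a)$. If $y$ is free from $a_i$, its expectation onto
$\{a_i\}'\cap P$ is within $j^{-1/2}\|y\|_2$ of $\tau(y)$. Apply this to
$y=x_{ii}$, and to the contraction $y=\sum_{l\ne i}x_{il}a_lx_{il}^*$, which
has trace zero. The latter differs from the $i$-th diagonal entry of $xax^*$ by
$x_{ii}a_ix_{ii}^*$, whose $\|\cdot\|_2$-norm is at most $\|x_{ii}\|_2$. It
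suffices to take $j$ large.
\end{proof}

Let $X_1\subset X_2\subset\cdots$ be finite sets whose union is
$\|\cdot\|_2$-dense in the unit ball of $N$. Start with $B_1=\C$. Given $B_n$,
apply Proposition \ref{trap} with $k=n+1$ and $\eps=2^{-n}$ to get $B_n^+$ and
$p_n$. Then apply Lemma \ref{sing} to $B_n^+$, $X_n$ and $2^{-n}$ to get
$B_{n+1}$ and $a_n$. Let $A$ be generated by the $B_n$.

The first inequality of Lemma \ref{sing} shows that $A$ is a masa of $N$. If a
unitary $v\in N$ normalizes $A$, then $va_nv^*\in A$, and the second inequality
gives
$$1\le\lim_n\|E_{(B_n^+)'\cap N}(v)\|_2=\|E_A(v)\|_2 .$$
So $v\in A$, and $A$ is singular.

\begin{thm}\label{absorb}
The singular masa $A\subset N=L(\F_\infty)$ has the following property. Let $N$
and $N_1$ be free factors of the same algebra $M$, and let $f\in A$ be a
nonzero projection. If $fA\subset N_1$, then $fNf\subset N_1$.
\end{thm}

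\begin{proof}
We use a deformation of the type introduced in \cite{IPP}. Write $M=N_1*N_2$
and $\tilde M=M*L(\mathbb Z)$. Let $(u_t)$ be a continuous one-parameter
unitary group in $L(\mathbb Z)$ with $|\tau(u_t)|<1$ for $t\ne0$. Let
$\beta_t\in\Aut(\tilde M)$ be the identity on $N_1$ and $\Ad u_t$ on
$N_2*L(\mathbb Z)$. The map $E_M\circ\beta_t$ multiplies a reduced word of
$N_1*N_2$ having $j$ letters from $N_2$ by $|\tau(u_t)|^{2j}$. So for $t\ne0$,
\begin{equation}\label{fixed}
x\in M\ \text{ and }\ \beta_t(x)\in M\quad\Longrightarrow\quad x\in N_1 .
\end{equation}

Fix $t>0$ such that $d_{\beta_s}(x_1)+d_{\beta_s}(x_2)\le c_0\|f\|_2/2$ for
$0\le s\le t$. Let $\Psi_n$ be the function on $\Aut(\tilde M)$ provided by the
$n$-th application of Proposition \ref{trap}, and choose projections
$e_n\in B_n$ converging to $f$. Since $\beta_s$ fixes $fp_n$, we have
$d_{\beta_s}(e_np_n)\le2\|e_n-f\|_2$. For all large $n$, the assumption in part
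(2) of the proposition therefore holds for every $s\in[0,t]$. The continuous
function $s\mapsto\Psi_n(\beta_s)$ starts at $0$ and takes no value in
$(1/2,1)$, so $\Psi_n(\beta_t)\le1/2$.

By part (1) there are unitaries $g_n\in\tilde M$ with
$\|g_n\beta_t(x_i)g_n^*-x_i\|_2\le2^{-n}$ for $i\le n+1$. By (\ref{gap}),
$g_{n+1}g_n^*$ is within $C2^{-n}$ of a scalar of modulus one. After
multiplication by scalars the $g_n$ thus converge to a unitary $g$, and
$\beta_t(x)=g^*xg$ for all $x\in N$. As $\beta_t$ fixes $fA$ pointwise, $gf$
commutes with $A$, and so belongs to $N$ by (A). For $x\in fNf$ it follows that
$\beta_t(x)=(gf)^*x(gf)\in N$, and (\ref{fixed}) gives $x\in N_1$.
\end{proof}

Taking $M=N$ and $f=1$, we see that $A$ lies in no proper free factor of
$L(\F_\infty)$. This may be compared with Popa's question on free complements
of maximal amenable subalgebras \cite[Question 5.5]{P5}.

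\section{Free products with supersingular masas.}

In this section $M=Q*L(\F_\infty)$, where $Q$ is arbitrary. Theorem
\ref{absorb} allows a masa to remember a free factor. We first show that
countably many free factors are enough to detect outer automorphisms.

\begin{lem}\label{detect}
There is a countable family $\mathcal N$ of free factors of $M$, each
isomorphic to $L(\F_\infty)$ and not all unitarily conjugate, such that any
automorphism which sends each member of $\mathcal N$ to a unitary conjugate of
itself is inner.
\end{lem}

\begin{proof}
Write $M=Q*W*W^*(r_1,r_2,r_3,r_4)$, where $W=L(\Gamma)$,
$\Gamma\cong\F_\infty$, and the $r_i$ are free Haar unitaries. Let
$M_1=W^*(Q,W,r_3,r_4)$. Let $\mathcal G\ni1$ be a countable dense subset of the
unitary group of $M_1$, consisting of elements of nonzero trace. Put $y=r_1$
and, for each $z=(ur_2)^{\pm1}$ with $u\in\mathcal G$, place in $\mathcal N$
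the free factors
$$W,\qquad W_y=W^*(W,y),\qquad W_z=W^*(W,z),\qquad W_{yz}=W^*(W,yz).$$
Do the same with the pairs $(r_1,r_2)$ and $(r_3,r_4)$ interchanged. By (A),
$W$ and $W_y$ are not unitarily conjugate.

Let $\theta$ be as in the statement. After composing with an inner
automorphism, we may assume that $\theta(W)=W$. If $N\in\mathcal N$ and
$\theta(N)=vNv^*$, then $v^*Wv\subset N$, so $v\in N$ by (A). Thus $\theta$
preserves every member of $\mathcal N$.

Fix $z$, put $Y=\theta(y)\in W_y$ and $Z=\theta(z)\in W_z$, and use Fourier
expansions over the free group $\Gamma*\langle y\rangle*\langle z\rangle$. As
$YZ\in W_{yz}$, the support of $YZ$ lies in
$$(\Gamma*\langle y\rangle)(\Gamma*\langle z\rangle)\cap
(\Gamma*\langle yz\rangle)=\Gamma\cup\Gamma yz\Gamma .$$
Since $E_W(YZ)=\theta(E_W(yz))=0$, it lies in $\Gamma yz\Gamma$. Now $E_{W_y}$
agrees with $E_W$ on $W_z$, so $Y=E_{W_y}(YZ\cdot Z^*)$ is supported in
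$\Gamma y\Gamma$. In the same way $Z$ is supported in $\Gamma z\Gamma$. Hence
$$Y=\sum_{g\in\Gamma}g\,y\,b_g,\qquad Z=\sum_{h\in\Gamma}a_h\,z\,h,$$
with $b_g=E_W(y^*g^{-1}Y)$ and $a_h=E_W(Zh^{-1}z^*)$ in $W$. The product
$b_ga_h=E_W(y^*g^{-1}YZh^{-1}z^*)$ is the Fourier coefficient of $YZ$ at
$gyzh$. So all these products are scalars, and one of them is nonzero. As $W$
is finite, there is an invertible $b\in W$ such that every $b_g$ is a multiple
of $b$ and every $a_h$ a multiple of $b^{-1}$. Up to a scalar $b$ is determined
by $Y$, and so it does not depend on $z$.

We have shown that $b\theta(z)b^{-1}=zw$ with $w\in W$, and likewise
$b\theta(z^{-1})b^{-1}=z^{-1}w'$ with $w'\in W$. Then $zwz^{-1}\in W$, so $w$
is a scalar. Writing $u=(ur_2)r_2^{-1}$, we see that $b\theta(u)b^{-1}$ is a
multiple of $u$ for $u\in\mathcal G$. Comparing traces, it is equal to $u$. So
$b\theta(x)=xb$ for all $x\in M_1$. Then $bb^*$ commutes with $W$, and we can
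take $b$ unitary. By symmetry $\theta$ is implemented by a unitary of $W$ on
$W^*(Q,W,r_1,r_2)$ as well. The two unitaries induce the same automorphism of
the factor $W$, so they are proportional, and $\theta$ is inner.
\end{proof}

We now assemble a masa from corners of others, a device also used in
\cite{P5}. Let $(N_i)_{i\in I}$ be representatives of the unitary conjugacy
classes in $\mathcal N$, and let $A_i\subset N_i$ be the masa of Theorem
\ref{absorb}. By (A), $A_i$ is a singular masa of $M$. Choose distinct positive
numbers $\alpha_i$ with sum $1$, and orthogonal projections $e_i\in M$ with
$\tau(e_i)=\alpha_i$. Replacing each pair $A_i\subset N_i$ by a unitary
conjugate, we may assume that $e_i\in A_i$. Then
$$A=\bigoplus_{i\in I}e_iA_i$$
is a masa of $M$.

Let $\bar A=\bigoplus\bar e_i\bar A_i$, with $\bar A_i\subset\bar N_i$, be
obtained in the same way from numbers $\bar\alpha_i$, and suppose that
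$\theta(A)=\bar A$ for some $\theta\in\Aut(M)$. Consider $i,j$ such that
$f=e_j\theta^{-1}(\bar e_i)$ is nonzero. Then
$\theta(fA_j)=\theta(f)\bar A_i$. Applying Theorem \ref{absorb} twice, we get
$$fN_jf\subset\theta^{-1}(\bar N_i),\qquad
\theta(f)\bar N_i\theta(f)\subset\theta(N_j).$$
So the subfactors $\theta(N_j)$ and $\bar N_i$ have the same corner at
$\theta(f)$. This makes them unitarily conjugate: take a projection of trace
$1/n$ in the common corner, complete it to a system of matrix units in each of
the two subfactors, and conjugate one system to the other.

The $N_i$ are pairwise non-conjugate, so each $j$ corresponds in this way to
exactly one $i$, and conversely. Hence $\theta(e_j)=\bar e_i$, and the sets
$\{\alpha_i\}$ and $\{\bar\alpha_i\}$ coincide. Since $|I|\ge2$, there are
continuum many possible such sets.

Now take $\bar A=A$. As the $\alpha_i$ are distinct, $\theta(e_i)=e_i$ and
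$\theta(N_i)$ is unitarily conjugate to $N_i$, for every $i$. By Lemma
\ref{detect}, $\theta=\Ad u$ for some unitary $u$, which commutes with the
$e_i$. The unitary $ue_i+1-e_i$ normalizes $A_i$, so it belongs to $A_i$.
Therefore $u\in A$. We have proved our main result.

\begin{thm}\label{main}
Let $Q$ be a tracial von Neumann algebra with separable predual. Then
$M=Q*L(\F_\infty)$ contains continuum many supersingular masas, no two of which
are conjugate by an automorphism of $M$.
\end{thm}

Theorem \ref{main} does not depend on the isomorphism theorem of \cite{O}, but
that theorem widens its scope. It states that $L(\F_r)\cong L(\F_\infty)$ for
all $r>1$. Dykema and R\u adulescu \cite{DR} had shown that this implies
$M_1*M_2\cong M_1*M_2*L(\F_\infty)$ for all II$_1$ factors $M_1,M_2$.

\begin{cor}\label{cor}
Every free group factor $L(\F_r)$, $1<r\le\infty$, and every free product of
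two II$_1$ factors with separable predual, contains continuum many pairwise
non-conjugate supersingular masas.
\end{cor}

\begin{ex}\label{ex}
A masa $A$ which is a free factor of $M$ is never supersingular, since every
automorphism of $A$ extends to $M$ by the identity on a complement. This
applies to the generator masas of $L(\F_n)$. By recent work of Shlyakhtenko
\cite{S}, it also applies to the radial masa and to the masas of all maximal
cyclic subgroups of $\F_n$. So none of the classical singular masas of
$L(\F_n)$ could have served for Corollary \ref{cor}.
\end{ex}

The free product structure was used both for the estimates of Sections 2 and 3
and for the continuous deformation in Theorem \ref{absorb}. We know of no
substitute for either in a general II$_1$ factor, and in that generality Popa's
problem remains open.

\end{document}
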